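\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\def\proclaim#1{\vskip0.5em\noindent{\bf #1}\it\ }
\def\endproclaim{\vskip0.5em\par\noindent\rm}
\def\demo#1{\vskip0.5em\noindent{\bf #1}\ }
\def\G{\Gamma}\def\g{\gamma}\def\d{\delta}\def\e{\epsilon}
\def\om{\omega}\def\Om{\Omega}\def\x{\times}
\def\Z{\mathbb Z}\def\R{\mathbb R}\def\N{\mathbb N}
\def\sms{\smallskip\par\noindent}

\begin{document}
\title{Bounded ergodic cocycles of arbitrarily slow growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We show that an ergodic, nonsingular action of a countable group which is not strongly ergodic has ergodic cocycles into every amenable Polish group, with increments in any prescribed generating set and with arbitrarily slow growth. Neither hypothesis can be removed. We also realize all amenable ergodic actions as Mackey ranges of such cocycles, and construct bounded, continuous, transitive cocycles over transitive actions of all countable groups. This answers questions of Aaronson and Weiss.
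\end{abstract}
\maketitle

\section*{\S0 Introduction}

\subsection*{Cocycles and skew product actions}
Throughout, $\G$ is a countably infinite group and $G$ is a Polish group. Both identities are denoted by $e$. We consider actions $T$ of $\G$, not necessarily free, either by homeomorphisms of a Polish space $X$ or by nonsingular transformations of a standard probability space $(X,m)$. For $K\subset\G$ we write $T_Kx:=\{T_\g x:\g\in K\}$.

A {\it cocycle} is a continuous, respectively measurable, map $c:\G\x X\to G$ with
$$c(\g\eta,x)=c(\g,T_\eta x)\,c(\eta,x).$$
Its {\it skew product action} on $X\x G$ is $(x,g)\mapsto(T_\g x,c(\g,x)g)$. It is {\it bounded} if each $c(\g,\cdot)$ takes its values in a compact set. For $F:X\to G$, the cocycle $F(T_\g x)c(\g,x)F(x)^{-1}$ is {\it cohomologous} to $c$, and
$$\nabla F(\g,x):=F(T_\g x)F(x)^{-1}$$
is a {\it coboundary}.

Growth will be measured by a {\it gauge}: a function $\psi:\G\to(0,\infty)$ such that $[\psi\le t]$ is finite for every $t$. A gauge may tend to infinity as slowly as we please. A {\it generating set} of $G$ is a symmetric set $S\ni e$ which generates a dense subgroup. A {\it norm} on $G$ is a continuous, subadditive function $\|\cdot\|:G\to[0,\infty)$ with $\|e\|=0$. We write $G_0$ for the path component of $e$. It is dense, for example, in Banach spaces and in connected locally compact groups.

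\subsection*{Topological cocycles}
Bounded, continuous, transitive cocycles with values in separable Banach spaces were constructed by Sidorov \cite{Sid} for $\G=\Z$. Aaronson and Weiss \cite{AW17} constructed them for finitely generated $\G$, and treated some infinitely generated groups. They left open the general case, in particular that of $\mathbb Q$ and of the group of finite permutations of $\N$. We prove:

\proclaim{Theorem 1}
Let $T$ be a topologically transitive action of $\G$ on a perfect Polish space $X$. Suppose that $G_0$ is dense in $G$, and let $\|\cdot\|$ be a norm and $\psi$ a gauge. There is a bounded, continuous cocycle $c:\G\x X\to G$ whose skew product action has a dense orbit and which satisfies
$$\|c(\g,x)\|\le\psi(\g)\qquad(\g\in\G,\ x\in X).$$
\endproclaim

\subsection*{Measurable cocycles}
Let $T$ be nonsingular and ergodic. We call $c$ {\it ergodic} if every element of $G$ is an essential value. That is, whenever $m(A)>0$ and $U\subset G$ is open and non-empty, there is $\g$ with
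$$m(A\cap T_\g^{-1}A\cap[c(\g,\cdot)\in U])>0.$$
This property is a cohomology invariant, as one sees by shrinking $A$ until the transfer function is nearly constant. For locally compact $G$ it is equivalent to ergodicity of the skew product action with respect to $m\x{}$Haar measure (\cite{Sch77}, \cite{Sch90}).

When $\G$ and $G$ are amenable, $G$ is locally compact and $m$ is non-atomic, ergodic cocycles exist by \cite{Her}, \cite{AW04} and orbit equivalence \cite{CFW}. This argument gives no bounds. Aaronson and Weiss \cite{AW17} obtained bounded ergodic cocycles for probability preserving $\Z^d$-actions and closed subgroups $G\le\R^D$, and left open the case of countable amenable $G$. The strongest later result known to us is due to Danilenko \cite{Dan19}. It covers free nonsingular actions of amenable groups, provided that $G$ is locally compact, compactly generated, and has a relatively compact group of inner automorphisms. For discrete $G$, this forces the centre to have finite index.

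A sequence of sets $A_j$ is {\it asymptotically invariant} if $m(A_j\triangle T_\g^{-1}A_j)\to0$ for all $\g$. The action is {\it strongly ergodic} if $m(A_j)(1-m(A_j))\to0$ for all such sequences. Ergodic actions of amenable groups on non-atomic spaces are hyperfinite \cite{CFW}, and so are never strongly ergodic. Every group without property (T) has ergodic actions which are not strongly ergodic \cite{CW}. Our main result is:

\proclaim{Theorem 2}
Let $T$ be an ergodic, nonsingular action of $\G$ which is not strongly ergodic. Let $G$ be an amenable Polish group and let $\psi$ be a gauge.
\sms{\rm(i)} If $\psi$ is integer valued and $S$ is a generating set of $G$, then there is an ergodic cocycle $c$ with
$$c(\g,x)\in S^{\psi(\g)}\qquad\text{for all $\g\in\G$ and a.e.\ }x.$$
{\rm(ii)} Suppose that $X$ is Polish, $m$ is Borel, $T$ acts by homeomorphisms, and $G_0$ is dense in $G$. For any norm on $G$ there is a bounded, continuous, ergodic cocycle $c$ with $\|c(\g,x)\|\le\psi(\g)$ for all $\g$ and $x$.
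\endproclaim

Taking $\G=\Z^d$ and $\psi(n)=\max\{1,\|n\|_1\}$ in (i) gives the theorem of \cite{AW17}. The growth cannot be lowered from ``arbitrarily slow'' to ``bounded'', since an ergodic cocycle into a non-compact group cannot take all its values in one compact set. For finitely generated amenable $\G$, we obtain a complete answer to the existence question.

\proclaim{Corollary}
Let $T$ be an ergodic, nonsingular action of a finitely generated amenable group on a non-atomic space, and let $G$ be locally compact. There is a bounded ergodic $G$-valued cocycle if and only if $G$ is amenable and compactly generated.
\endproclaim

Sufficiency is theorem 2(i) with $S$ compact. The necessity of amenability is in \cite{Zim}, and that of compact generation is noted in \cite{Dan19}.

For locally compact $G$, the {\it Mackey range} of $c$ is the action of $G$, by right translations, on the ergodic components of the skew product action. It is trivial exactly when $c$ is ergodic. The next theorem allows non-amenable $G$.

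\proclaim{Theorem 3}
Let $G$ be any locally compact Polish group and let $W$ be an ergodic, nonsingular action of $G$ which is amenable in the sense of \cite{Zim}. With $T$ and $\psi$ as in theorem 2, both {\rm(i)} and {\rm(ii)} hold with ``ergodic cocycle'' replaced by ``cocycle with Mackey range $W$''.
\endproclaim

The hypotheses of these two theorems are necessary, in the following sense. A {\it length} on $\G$ is a symmetric, subadditive function $|\cdot|:\G\to\{0,1,2,\dots\}$ with $|e|=0$ and with finite balls. Every countable group has one. For locally compact $G$, call $c$ {\it sublinear} if $c(\g,x)\in S^{\psi(\g)}$ a.e.\ for some compact $S$, some length, and some integer valued gauge with $\psi(\g)/|\g|\to0$ as $|\g|\to\infty$.

\proclaim{Theorem 4}
Let $c$ be a sublinear cocycle over an ergodic, nonsingular action $T$.
\sms{\rm(i)} The Mackey range of $c$ is amenable. In particular, if $c$ is ergodic then $G$ is amenable.
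\sms{\rm(ii)} If $T$ is strongly ergodic and $G=\Z$ or $\R$, then $c$ is a coboundary.
\endproclaim

Thus $T$ has a sublinear, ergodic, $\Z$-valued cocycle if and only if it is not strongly ergodic. When it does, the Mackey ranges of its sublinear cocycles into a compactly generated $G$ are precisely the amenable ergodic actions of $G$.

Theorem 1 is proved in \S1, theorems 2 and 3 in \S2, and theorem 4 in \S3. In \S4 we give a strongly ergodic action which has ergodic $\Z$-valued cocycles, none of them bounded.

The plan for theorems 2 and 3 is to pull back a cocycle from a hyperfinite quotient which varies very slowly along orbits, and then to correct it within its cohomology class. Hyperfinite quotients come from Jones and Schmidt \cite{JS}, and unbounded ergodic cocycles over actions which are not strongly ergodic appear in \cite{Dan15}. Our correction is a truncation of infinite words. It develops the device, used in \cite{AW17} and \cite{Dan19}, of making transfer functions trivial near the boundary of a tower. Arbitrarily slow growth is known for affine actions on Hilbert space (\cite{CTV}, \cite{VW}). For earlier continuous ergodic cocycles over actions of amenable groups, see \cite{Ner}.

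\section*{\S1 Proof of theorem 1}

For the rest of the paper, $d$ is a complete compatible metric on $G$. In this section $T$ acts by homeomorphisms of a Polish space $X$, and a norm and a gauge $\psi$ are fixed.

\proclaim{Perturbation Lemma}
Let $Q\subset G$ be compact, $g_1,\dots,g_k\in G_0$, $K\subset\G$ finite and $\e>0$. There are a compact $Q'\subset G$ and a finite symmetric set $L\subset\G$ containing $e$ with the following property.

Let $F:X\to Q$ be continuous and let $C_1,\dots,C_k\subset X$ be closed, with $T_LC_i\cap C_j=\emptyset$ for $i\ne j$. Then there is a continuous $h:X\to G$, equal to $g_i$ on $C_i$, such that $F':=Fh$ maps into $Q'$ and, for all $x$,
\begin{align}
d(\nabla F'(\g,x),\nabla F(\g,x))&\le\e&&(\g\in K),\label{p1}\\
\|\nabla F'(\g,x)\|&\le\|\nabla F(\g,x)\|+\e\psi(\g)&&(\g\in\G).\label{p2}
\end{align}
\endproclaim

\demo{Proof}
Choose paths $p_i:[0,1]\to G$ from $e$ to $g_i$. Set $\Theta(t):=p_1(t_1)\cdots p_k(t_k)$ for $t\in[0,1]^k$, and $Q':=Q\,\Theta([0,1]^k)$. The function
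$$q(a,t,t'):=a\,\Theta(t')\Theta(t)^{-1}a^{-1}\qquad(a\in Q,\ t,t'\in[0,1]^k)$$
is continuous on a compact set and equals $e$ when $t=t'$. Let $M:=\max\|q\|$. Enlarge $K$ to a finite symmetric set containing $e$ and $[\e\psi<M]$. By compactness there is $N\ge1$ such that $\|t-t'\|_\infty\le1/N$ implies
$$\|q(a,t,t')\|\le\e\min\psi\quad\text{and}\quad d(v\,q(a,t,t'),v)\le\e\qquad(a\in Q,\ v\in QQ^{-1}).$$
Put $L:=K^N$.

Given $F$ and the $C_i$, choose continuous $u_i:X\to[0,1]$ equal to $1$ on $C_i$ and to $0$ on $\bigcup_{j\ne i}T_LC_j$. Define
$$t_i(x):=\max\{(u_i(T_\eta x)-\tfrac nN)_+:\ 0\le n\le N,\ \eta\in K^n\}.$$
Then $t_i$ is continuous, equals $1$ on $C_i$, and vanishes on $C_j$ for $j\ne i$. Also $|t_i\circ T_\g-t_i|\le1/N$ for $\g\in K$. Let $h(x):=\Theta(t(x))$. Then $h=g_i$ on $C_i$, and
$$\nabla F'(\g,x)=\nabla F(\g,x)\;q(F(x),t(x),t(T_\g x)).$$
For $\g\in K$, \eqref{p1} and \eqref{p2} follow from the choice of $N$. For $\g\notin K$, \eqref{p2} follows from $M\le\e\psi(\g)$.\qed

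\subsection*{Passing to the limit}
Suppose that $F_0\equiv e$ and that $F_n$ is obtained from $F_{n-1}$ by the lemma, with $\e=\e_n\le2^{-n}$ and $K=K_n\uparrow\G$. By \eqref{p1}, $\nabla F_n(\g,\cdot)$ converges uniformly for each $\g$. The limit $c$ is a continuous cocycle. It is bounded, because the range of $c(\g,\cdot)$ is totally bounded for $d$. By \eqref{p2}, $\|c(\g,x)\|\le\psi(\g)$.

\subsection*{The construction}
Fix $x_0$ with a dense orbit and a base $(U_n\x V_n)_{n\ge1}$ of non-empty open sets of $X\x G$. Suppose that $F_{n-1}$ has been constructed. Since $G_0$ is dense, there are $g\in G_0$ and a non-empty open $U\subset U_n$ with
$$F_{n-1}(U)\,g\,F_{n-1}(x_0)^{-1}\subset V_n.$$
Apply the lemma with $g_1=e$ and $g_2=g$ to get $L$. As $X$ is perfect, there is $\g_n$ with $T_{\g_n}x_0\in U\setminus T_Lx_0$. Taking $C_1=\{x_0\}$ and $C_2=\{T_{\g_n}x_0\}$, we obtain $F_n$ with $\nabla F_n(\g_n,x_0)\in V_n$.

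At all later stages we include $\g_n$ in $K$, and take the $\e$'s so small that $c(\g_n,x_0)\in V_n$. Then the orbit of $(x_0,e)$ meets every $U_n\x V_n$. This proves theorem 1.\qed

\section*{\S2 Proof of theorems 2 and 3}

In this section $T$ is nonsingular, ergodic and not strongly ergodic. Invariant null sets are discarded without comment.

\subsection*{Model cocycles}
Let $\Om=\{0,1\}^\N$ carry the fair product measure $P$. Write $\om\sim\om'$ if these sequences agree from some point on. This is the orbit relation of the group of {\it flips}, the maps which change a fixed finite set of coordinates.

A {\it model cocycle} is a $G$-valued cocycle of this action. We write it as a Borel function on $\sim$ with $b(\om,\om'')=b(\om,\om')b(\om',\om'')$. By Dye's theorem \cite{Dye}, every ergodic, probability preserving, hyperfinite relation on a non-atomic space is isomorphic to $\sim$.

\subsection*{Slow quotients}
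We need a version of the Jones--Schmidt quotient \cite{JS} with a prescribed speed and with ergodic fibres.

\proclaim{Quotient Lemma}
Let $L_n\subset\G$ $(n\ge1)$ be finite sets. There is a Borel map $\pi=(\pi_n):X\to\Om$ such that:
\sms{\rm(a)} $m\{x:\pi_n\text{ is not constant on }T_{L_n}x\}<2^{-n}$;
\sms{\rm(b)} $m\circ\pi^{-1}$ is equivalent to $P$;
\sms{\rm(c)} for a.e.\ $x$, $\pi(T_\G x)$ is exactly the $\sim$-class of $\pi(x)$;
\sms{\rm(d)} if $h\in L^\infty(m)$ satisfies $h\circ T_\g=h$ a.e.\ on $[\pi\circ T_\g=\pi]$ for every $\g$, then $h$ is a function of $\pi$.
\endproclaim

\demo{Proof}
Suppose that $(A_j)$ is asymptotically invariant and $m(A_j)\to p$. Every weak$^*$ limit point of $(1_{A_j})$ is invariant, hence constant, so $1_{A_j}\to p$ weak$^*$. The set of numbers $p$ arising in this way is closed, and by hypothesis it meets $(0,1)$. With $p$ it contains $2p(1-p)$, as is seen from $A_j\triangle A_{k(j)}$ with $k(j)$ growing quickly. Iterating, we find that it contains $\frac12$. Fix an asymptotically invariant sequence with $1_{A_j}\to\frac12$ weak$^*$, and a dense sequence $(f_i)$ in $L^1(m)$.

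We choose inductively finite sets $M_n\uparrow\G$ with $M_n\supset L_n\cup\{e\}$, numbers $0<\d_n\le\d_{n-1}/2$ (where $\d_0=1$), and functions $\pi_n$. Let $\alpha_{n-1}$ be the partition generated by $\pi_1,\dots,\pi_{n-1}$. Its $2^{n-1}$ atoms will have positive measure. First take $M_n$ so large and $\d_n$ so small that the following hold.

\sms(A) For $x$ outside a set of measure $2^{-n}$, $T_{M_n}x$ meets every atom of $\alpha_{n-1}$.

\sms(B) Suppose that $|h|\le1$ and that, for every $\g\in M_n$,
$$m\{x:\ x,T_\g x\text{ lie in the same atom of }\alpha_{n-1},\ h(T_\g x)\ne h(x)\}<2\d_n.$$
Then $|\int f_i\,(h-E(h|\alpha_{n-1}))\,dm|<1/n$ for all $i\le n$.

\smallskip
Ergodicity gives (A). If (B) failed however large $M_n$ and however small $\d_n$, a weak$^*$ limit of counterexamples would be a function $h\ne E(h|\alpha_{n-1})$ such that $h(T_\g x)=h(x)$ a.e.\ on the set where $x$ and $T_\g x$ lie in the same atom. By ergodicity such an $h$ is constant on each atom, which is a contradiction.

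Now let $\pi_n:=1_{A_j}$, with $j$ so large that
\begin{gather}
m\{x:\pi_n\text{ is not constant on }T_{M_n}x\}<\d_n,\label{q1}\\
|2m(a\cap A_j)-m(a)|<2^{-n}m(a)\qquad(a\in\alpha_{n-1}).\label{q2}
\end{gather}
Then \eqref{q1} gives (a). By \eqref{q2}, the ratio of $m\circ\pi^{-1}$ to $P$ on any cylinder lies between $\prod(1-2^{-n})$ and $\prod(1+2^{-n})$. This gives (b).

Let $N_n$ be the set of $x$ for which some $\pi_k$ with $k\ge n$ is not constant on $T_{M_n}x$. By \eqref{q1}, $m(N_n)<2\d_n$. By (A) and the Borel--Cantelli lemma, for a.e.\ $x$ and all large $n$, the set $\pi(T_{M_n}x)$ consists of exactly the $2^{n-1}$ sequences agreeing with $\pi(x)$ from place $n$ on. This gives (c).

Finally, let $h$ be as in (d), with $|h|\le1$. If $x\notin N_n$, $\g\in M_n$, and $x,T_\g x$ lie in the same atom of $\alpha_{n-1}$, then $\pi(T_\g x)=\pi(x)$. So (B) applies to $h$ for every $n$. By martingale convergence, $\int f_i\,(h-E(h|\pi))\,dm=0$ for all $i$, whence $h=E(h|\pi)$.\qed

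\medskip
Given such a $\pi$ and a model cocycle $b$, define the $T$-cocycle
$$\pi^*b(\g,x):=b(\pi(T_\g x),\pi(x)).$$

\proclaim{Pull-back Lemma}
If $b$ is ergodic, then so is $\pi^*b$. If $G$ is locally compact, then $b$ and $\pi^*b$ have isomorphic Mackey ranges.
\endproclaim

\demo{Proof}
Let $m(A)>0$ and let $U\subset G$ be open and non-empty. By (d) and (b), the set
$$\widehat A:=\{x:\ \exists\,\g,\ T_\g x\in A,\ \pi(T_\g x)=\pi(x)\}$$
equals $\pi^{-1}B$ mod $m$ for some $B$ with $P(B)>0$. If $b$ is ergodic, there is a flip $\theta$ for which
$$B':=\{\om\in B:\ \theta\om\in B,\ b(\theta\om,\om)\in U\}$$
has positive measure. Since $\pi^{-1}B'\subset\widehat A$, nonsingularity gives $m(A\cap\pi^{-1}B')>0$. For a.e.\ $x$ in this intersection, (c) provides a point of $T_\G x$ lying over $\theta\pi(x)$. That point belongs to $\widehat A$. Hence there is $\g$ with $T_\g x\in A$ and $\pi(T_\g x)=\theta\pi(x)$, and then $\pi^*b(\g,x)\in U$. As $\G$ is countable, $\pi^*b$ is ergodic.

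Now let $G$ be locally compact, and let $f\in L^\infty(X\x G)$ be invariant under the skew product of $\pi^*b$. On $[\pi\circ T_\g=\pi]$ we have $\pi^*b(\g,\cdot)=e$. So (d) applies to $x\mapsto\int f(x,g)u(g)\,dg$ for each $u\in L^1(G)$. Therefore $f(x,g)=f'(\pi(x),g)$ for some $f'\in L^\infty(\Om\x G)$. By (b) and (c), $f'$ is invariant under the skew product of $b$. Conversely, every invariant $f'$ gives an invariant $f$. This correspondence commutes with right translations.\qed

\subsection*{Product form}
The following is a variant of \cite[Proposition 1.2]{GS94}.

\proclaim{Product Lemma}
Let $\Lambda$ be a dense subgroup of $G$. Every model cocycle is cohomologous to one of the form
\begin{equation}\label{prod}
b(\om,\om')=\lim_{n\to\infty}\Phi_n(\om)\Phi_n(\om')^{-1},\qquad\Phi_n=g_1g_2\cdots g_n,
\end{equation}
where $g_n:\Om\to\Lambda$ is Borel, takes finitely many values, and depends only on $\om_n,\om_{n+1},\dots$.
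\endproclaim

Note that the sequence in \eqref{prod} is eventually constant when $\om\sim\om'$.

\demo{Proof}
Let $b_0$ be the given cocycle, and let $\om^{(n)}$ be $\om$ with its first $n$ coordinates set to $0$. The function $f_n(\om):=b_0(\om^{(n-1)},\om^{(n)})$ depends only on $\om_n,\om_{n+1},\dots$. Put $\Psi_n:=f_1\cdots f_n$. Then $\Psi_n(\om)=b_0(\om,\om^{(n)})$, so $b_0(\om,\om')=\Psi_n(\om)\Psi_n(\om')^{-1}$ for $\om\sim\om'$ and $n$ large.

Choose successively $g_n$ of the required kind, so close to $f_n$ in measure that
$$P\big(d(\Phi_n\Psi_n^{-1},\Phi_{n-1}\Psi_{n-1}^{-1})>2^{-n}\big)<2^{-n}.$$
This is possible since $\Phi_n\Psi_n^{-1}=\Phi_{n-1}g_nf_n^{-1}\Psi_{n-1}^{-1}$. Then $\Phi_n\Psi_n^{-1}$ converges a.e.\ to some $F$, and $b(\om,\om')=F(\om)b_0(\om,\om')F(\om')^{-1}$.\qed

\subsection*{Truncation}
We come to the main step, in which amenability plays no part.

\proclaim{Transfer Proposition}
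Let $b$ be a model cocycle with values in any Polish group $G$, and let $\psi$ be a gauge.
\sms{\rm(i)} If $\psi$ is integer valued and $S$ is a generating set, then there is $\pi$ as in the Quotient Lemma such that $\pi^*b$ is cohomologous to a cocycle $c$ with $c(\g,x)\in S^{\psi(\g)}$ a.e.
\sms{\rm(ii)} Under the topological assumptions of theorem {\rm2(ii)}, there is such a $\pi$ for which $\pi^*b$ is cohomologous to a bounded, continuous cocycle $c$ with $\|c(\g,x)\|\le\psi(\g)$.
\endproclaim

\demo{Proof of (i)}
We may assume that $b$ has the form \eqref{prod} with $\Lambda=\langle S\rangle$. Choose $\lambda_n\ge1$ with $g_n(\Om)\subset S^{\lambda_n}$, and let $\ell_n:=\lambda_1+\dots+\lambda_n$. Write each value of $g_n$, once and for all, as a word of exactly $\lambda_n$ letters from $S$.

Choose finite symmetric sets $K_j\subset\G$ $(j\ge1)$ with
$$e\in K_j,\qquad K_jK_j\subset K_{j+1},\qquad[\psi\le2j]\subset K_j.$$
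Let $\pi$ be given by the Quotient Lemma with $L_n=K_{\ell_n}$. Concatenating the words of $g_1(\pi x),g_2(\pi x),\dots$ gives an infinite word
$$w(x)=(w_1(x),w_2(x),\dots)\in S^\N.$$
If $\pi_i(y)=\pi_i(z)$ for all $i>n$, then $w(y)$ and $w(z)$ agree after place $\ell_n$. For $y,z$ in the same orbit, let $\d(y,z)$ be the last place at which $w(y)$ and $w(z)$ differ, or $0$ if there is none. Define
$$D_k(x):=\max\{\d(y,z):y,z\in T_{K_k}x\},\qquad\tau(x):=\sup_{k\ge1}\,(D_k(x)-k+1)\ge0.$$
We shall delete the first $\tau(x)$ letters of $w(x)$.

First, $\tau<\infty$ a.e. By (a) and the Borel--Cantelli lemma, for a.e.\ $x$ there is $N\ge1$ such that $\pi_i$ is constant on $T_{K_{\ell_i}}x$ for all $i>N$. Given $k$, let $n\ge N$ be least with $\ell_{n+1}\ge k$. Every $\pi_i$ with $i>n$ is constant on $T_{K_k}x$, so
$$D_k(x)\le\ell_n\le\max\{\ell_N,k-1\}.$$
Hence $\tau(x)\le\ell_N$.

Next, let $\g\in K_j$ and $y=T_\g x$. Since $K_k\g\subset K_{\max\{j,k\}+1}$, we have $D_k(y)\le\tau(x)+\max\{j,k\}$ for all $k$, and so $\tau(y)\le\tau(x)+j$. Also $\d(x,y)\le D_j(x)\le\tau(x)+j-1$. By symmetry of $K_j$,
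\begin{equation}\label{tau}
|\tau(x)-\tau(y)|\le j,\qquad\d(x,y)\le\min\{\tau(x),\tau(y)\}+j-1.
\end{equation}

Put $F(x):=(w_1(x)\cdots w_{\tau(x)}(x))^{-1}$ and
$$c(\g,x):=F(T_\g x)\,\pi^*b(\g,x)\,F(x)^{-1}.$$
With $\g,x,y$ as above, let $M:=\max\{\d(x,y),\tau(x),\tau(y)\}$. The words $w(x)$ and $w(y)$ agree after place $M$, so \eqref{prod} gives
$$c(\g,x)=\big(w_{\tau(y)+1}(y)\cdots w_M(y)\big)\big(w_{\tau(x)+1}(x)\cdots w_M(x)\big)^{-1}.$$
This is a product of $(M-\tau(x))+(M-\tau(y))$ letters from $S$. By \eqref{tau}, that number is at most $2j-2$ if $M=\d(x,y)$, and at most $j$ otherwise. In both cases $c(\g,x)\in S^{2j-1}$.

Finally, take $j$ least with $\g\in K_j$. Either $j=1$, or $\g\notin K_{j-1}$ and $\psi(\g)>2j-2$. Either way $2j-1\le\psi(\g)$, which proves (i).\qed

\demo{Proof of (ii)}
We may assume \eqref{prod} with $\Lambda=G_0$. Fix finite sets $K_n\uparrow\G$ and let $Q_0=\{e\}$. For $n=1,2,\dots$, apply the Perturbation Lemma to $Q_{n-1}$, the distinct values of $g_n$, the set $K_n$ and $\e=2^{-n}$. This gives a compact $Q_n$ and a finite $L_n'$, neither of which depends on $\pi$. Now let $\pi$ be given by the Quotient Lemma with $L_n=L_1'\cup\dots\cup L_n'$.

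By (a), $g_n\circ\pi$ is constant on $T_{L_n}x$ for $x$ outside a set of measure less than $2^{1-n}$. By regularity of $m$ there are closed sets
$$C_{n,g}\subset\{x:\ g_n\circ\pi\equiv g\text{ on }T_{L_n}x\}\qquad(g\in g_n(\Om))$$
with $m(\bigcup_gC_{n,g})>1-2^{2-n}$. Clearly $T_{L_n}C_{n,g}\cap C_{n,g'}=\emptyset$ for $g\ne g'$. The Perturbation Lemma therefore yields continuous functions $F_n=h_1\cdots h_n:X\to Q_n$ with $h_n=g_n\circ\pi$ on $\bigcup_gC_{n,g}$. As in \S1, $c:=\lim\nabla F_n$ is bounded and continuous, and $\|c(\g,x)\|\le\psi(\g)$.

For a.e.\ $x$ we have $h_n(x)=g_n(\pi x)$ for all large $n$. So $F_n(x)\Phi_n(\pi x)^{-1}$ is eventually constant, with value $F(x)$, say. By \eqref{prod}, $c(\g,x)=F(T_\g x)\,\pi^*b(\g,x)\,F(x)^{-1}$ a.e.\qed

\subsection*{Ergodic models}
By the Transfer Proposition and the Pull-back Lemma, theorem 2 follows once every amenable Polish group $G$ is shown to have an ergodic model cocycle. For locally compact $G$ this is known (\cite{Her}, \cite{AW04}). In general we use the following consequence of the F\o lner criterion of Schneider and Thom \cite[\S4]{ST}.

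\sms{\sl If $G$ is amenable, $E\subset G$ is finite and $V$ is a neighbourhood of $e$, then there is a finite non-empty $Z\subset G$ such that, for each $h\in E$, there is an injection $\iota$ from at least half of $Z$ into $Z$ with $\iota(z)\in Vhz$.}

\smallskip
Let $(U_n)$ list each member of a countable base of non-empty open sets of $G$ infinitely often, and pick $\sigma_n\in U_n$. Suppose that $Z_1,\dots,Z_{n-1}$ have been chosen, and let $Q:=Z_1\cdots Z_{n-1}$ (with $Q=\{e\}$ if $n=1$). Choose $V$ with $qVq^{-1}\sigma_n\subset U_n$ for all $q\in Q$. Let $Z_n$ be given by the criterion for $E=\{q^{-1}\sigma_nq:q\in Q\}$. For each $q\in Q$ we obtain an injection $\iota_q$ from at least half of $Z_n$ into $Z_n$ with
$$q\,\iota_q(z)z^{-1}q^{-1}\in U_n.$$

Give $Y:=\prod_n(Z_n\x\{0,1\})$ the product $\nu$ of the uniform measures. The factors $\{0,1\}$ serve only to make $\nu$ non-atomic. Denote the $Z_n$-coordinates of $y,y'$ by $z_n,z_n'$, and on the tail relation define
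$$b(y,y'):=\lim_{n\to\infty}z_1\cdots z_n(z_1'\cdots z_n')^{-1}.$$

Let $\nu(A)>0$ and let $U$ be a basic open set. Choose a cylinder $C$ with $\nu(C\setminus A)<\frac1{10}\nu(C)$, and $n$ exceeding its length with $U_n=U$. Let $R$ be the partial map of $C$ which replaces $z_n$ by $\iota_q(z_n)$, where $q=z_1\cdots z_{n-1}$. It is injective and measure preserving, it maps at least half of $C$ into $C$, and $b(Ry,y)\in U$ on its domain. The set of $y\in A$ with $Ry\in A$ therefore has measure at least $(\frac12-\frac2{10})\nu(C)>0$. So $b$ is ergodic, and by Dye's theorem it is a model cocycle. This proves theorem 2.\qed

\subsection*{Models with a given Mackey range}
By \cite{GS90} and \cite{AEG}, every amenable ergodic action $W$ of a locally compact Polish group is the Mackey range of a cocycle $b$ of some ergodic, hyperfinite, nonsingular relation $\mathcal R_0$ on a space $Y_0$.

To make the relation probability preserving, let $\mathcal R_1$ on $Y_1$ be hyperfinite of type III$_1$, and lift $b$ to the Maharam extension of $\mathcal R_0\x\mathcal R_1$ on $Y_0\x Y_1\x\R$. The Maharam extension of $\mathcal R_1$ is ergodic. Hence invariant functions of the new relation, and of its skew product, do not depend on the coordinates in $Y_1\x\R$. So the new relation is ergodic and the Mackey range is still $W$. This relation is hyperfinite and measure preserving. Restricting it to a set of finite positive measure leaves the Mackey range unchanged and gives a model cocycle.

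Theorem 3 now follows from the Transfer Proposition and the Pull-back Lemma.\qed

\section*{\S3 Proof of theorem 4}

\subsection*{Amenability of the Mackey range}
We use the following criterion from \cite{AEG}: {\sl a nonsingular action of $G$ on $Z$ is amenable if and only if there is a $G$-equivariant conditional expectation $L^\infty(Z\x G)\to L^\infty(Z)$.} Here $G$ acts diagonally on $Z\x G$, by left translation on the second factor, and the expectation need not be normal.

Let $V\supset S$ be a compact symmetric neighbourhood of $e$. Finitely many, say $C$, left translates of $V$ cover $V^2$. Thus $\operatorname{vol}(V^{n+1})\le C^n\operatorname{vol}(V)$ for left Haar measure. Let $\psi_r:=\max_{|\g|\le r}\psi(\g)$, so that $\psi_r=o(r)$. For $\e>0$ define
$$f_x(k):=\sup_{\g\in\G}\exp(-\e|\g|)\,1_V(c(\g,x)k)\qquad(k\in G).$$
Then
$$\operatorname{vol}(V)\le\int f_x(k)\,dk\le\sum_{r\ge0}\exp(-\e r)\,C^{\psi_r}\operatorname{vol}(V)<\infty.$$
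By the cocycle identity, $f_{T_\eta x}(c(\eta,x)k)$ and $f_x(k)$ agree up to a factor of at most $\exp(\e|\eta|)$. So the probability densities $p_x:=f_x/\int f_x$ satisfy
\begin{equation}\label{reiter}
\int|p_{T_\eta x}(c(\eta,x)k)-p_x(k)|\,dk\le\exp(2\e|\eta|)-1.
\end{equation}

Let $\zeta:X\x G\to Z$ be the map onto the Mackey range, with $\zeta(x,gh^{-1})=h\zeta(x,g)$. Identify $L^\infty(Z)$ with the invariant functions in $L^\infty(X\x G)$. Define $\mathcal E_\e:L^\infty(Z\x G)\to L^\infty(X\x G)$ by
$$\mathcal E_\e f(x,g):=\int f(\zeta(x,g),g^{-1}k)\,p_x(k)\,dk.$$
This map is positive, is the identity on $L^\infty(Z)$, and intertwines the diagonal action with right translation. By \eqref{reiter}, the skew product transformation corresponding to $\eta$ changes $\mathcal E_\e f$ by at most $(\exp(2\e|\eta|)-1)\|f\|_\infty$. A pointwise weak$^*$ limit point of $\mathcal E_\e$ as $\e\to0$ therefore maps into $L^\infty(Z)$, and is the required conditional expectation. This proves (i).\qed

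\subsection*{Strongly ergodic actions}
Let $G=\Z$ or $\R$, written additively. By sublinearity,
$$u_\e(x):=\max_{\g\in\G}\,(c(\g,x)-\e|\g|)$$
is finite for each $\e>0$. The cocycle identity gives
\begin{equation}\label{approx}
|c(\eta,x)+u_\e(T_\eta x)-u_\e(x)|\le\e|\eta|.
\end{equation}
It remains to show that this limit of coboundaries is a coboundary. That is a result of Schmidt \cite{Sch80}, and we include the argument for our case.

We claim that for each $\d>0$ there is $\kappa>0$ with the following property: any measurable $v$ with $|v\circ T_\eta-v|\le\kappa|\eta|$ for all $\eta$ is within $\d$ of a constant outside a set of measure $\d$.

If not, there are such functions $v_j$ with $\kappa_j\to0$, with median $0$ and, after a change of sign, with $m(v_j>\d)\ge\d/2$. Divide $(0,\d)$ into $n_j:=\lceil\kappa_j^{-1/2}\rceil$ equal intervals. One of them, $I_j$, has $m(v_j\in I_j)\le1/n_j$. Let $t_j$ be its midpoint and $A_j:=[v_j>t_j]$. Then $\d/2\le m(A_j)\le1/2$. For each $\eta$ and all large $j$ we have $A_j\triangle T_\eta^{-1}A_j\subset[v_j\in I_j]$. This contradicts strong ergodicity, and the claim follows.

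By \eqref{approx}, the claim applies to $u_\e-u_{\e'}$ whenever $\e+\e'\le\kappa$. Taking $\d=2^{-n}$, we find $\e_n\downarrow0$ and constants $a_n$ such that $u_{\e_n}-a_n$ converges a.e.\ to some $u$. Then $c(\eta,\cdot)=u-u\circ T_\eta$. If $G=\Z$, we may replace $u$ by its integer part. This proves (ii).\qed

\section*{\S4 Bounded versus measurable cocycles}

One might hope that, for compactly generated $G$, a bounded ergodic cocycle exists whenever a measurable one does. This is false.

\proclaim{Proposition}
There is a free, ergodic, nonsingular action of a finitely generated group on a non-atomic space which has an ergodic $\Z$-valued cocycle, but no bounded one.
\endproclaim

\demo{Proof}
Let $H:=SL_3(\Z)$ and
$$\G:=H\x\langle a,t\mid tat^{-1}=a^2\rangle,\qquad\G_0:=H\x\langle a\rangle.$$
Let $(X_0,m_0)$ be a Bernoulli shift of $\G_0$, and let $T$ be the induced action of $\G$ on $X=\G/\G_0\x X_0$. It is free and ergodic. We regard $X_0$ as a subset of $X$. It is invariant under $\G_0$ and disjoint from $T_\g X_0$ for $\g\notin\G_0$. Thus every cocycle over $\G_0\x X_0$ extends to $\G\x X$, and a cocycle over $\G\x X$ is ergodic if and only if its restriction is.

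Since $H$ acts ergodically on $X_0$, the projection $\G_0\to\langle a\rangle\cong\Z$ is an ergodic cocycle. So $T$ has one too.

Now let $c:\G\x X\to\Z$ be a bounded cocycle. As $a^{2^n}=t^nat^{-n}$, we have
$$2^n\int_{X_0}c(a,\cdot)\,dm_0=\int_{X_0}c(a^{2^n},\cdot)\,dm_0=O(n),$$
so $c(a,\cdot)$ has mean zero on $X_0$. The group $H$ has property (T), and hence its first cohomology with coefficients in any unitary representation vanishes \cite{BHV}. So there is a real $u\in L^2(X_0)$ such that $c':=c-\nabla u$ vanishes on $H\x X_0$.

Since $a$ commutes with $H$, the function $c'(a,\cdot)$ is $H$-invariant. It is therefore constant, and equal to its mean $0$. Thus $c=\nabla u$ on $\G_0\x X_0$. On a set of positive measure where $u$ varies by less than $1$, all returns have $c=0$. So $c$ is not ergodic.\qed

\subsection*{Concluding Remarks}
The action just constructed is strongly ergodic, by theorem 2. Other strongly ergodic actions do have bounded ergodic cocycles. For instance, a homomorphism of a free group of rank two onto $\Z$ is ergodic over a Bernoulli shift. We have no criterion separating these cases. Theorem 4(ii) shows that for $\Z$-valued cocycles the distinction disappears below linear growth. We have not determined for which other non-compact groups $G$ strong ergodicity rules out ergodic cocycles of sufficiently slow growth.

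\end{document}
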